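# The multiple cover formula for a holomorphic annulus, from a Dehn twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Shende proved that the multiple covers of an isolated holomorphic annulus contribute $\sum_\lambda\gamma^{|\lambda|}W_\lambda\otimes W_\lambda$ to the skein-valued curve count, and deduced the Ooguri–Vafa formula. We give a short proof of the annulus formula that uses no punctured curves and no previously computed partition function. We add a third Lagrangian to the local model and observe that the count is an eigenvector of a Dehn twist. This determines every coefficient.

## 1. Introduction

Let $X=T^*S^1\times\mathbb C^2$, with coordinates $\theta\in\mathbb R/2\pi\mathbb Z$, $t\in\mathbb R$ and $w=x+iy\in\mathbb C^2$. The symplectic form is $d\theta\wedge dt+dx\wedge dy$. Let $J_0$ be the complex structure for which $\theta+it$ and $w$ are holomorphic. The *model annulus* $A_{12}=\{0\le t\le\epsilon,\ w=0\}$ has boundary on the Lagrangian solid tori
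$$L_1=\{t=0,\ w\in\mathbb R^2\},\qquad L_2=\{t=\epsilon,\ w\in i\mathbb R^2\}.$$

Consider a holomorphic annulus $C$ in a Calabi–Yau 3-fold, with boundary on an oriented, spin, Maslov zero Lagrangian. As in [ES4], call $C$ *totally isolated* if a neighborhood of $C$ is identified with a neighborhood of the model annulus, and no holomorphic curves other than covers of $C$ enter it.

The boundary circles $K_1,K_2$ are oriented as $\partial C$ and framed by constant normal vectors in the model. Let $\sigma_1,\sigma_2=\pm1$ compare the orientation of the Lagrangian along $K_1,K_2$ with $d\theta\,dx_1dx_2$ and $d\theta\,dy_1dy_2$, respectively. Write $W_\lambda(K)$ for the cable of $K$ colored by the partition $\lambda$, and $\lambda'$ for the transposed partition.

**Theorem 1.** *Let $C$ be a totally isolated annulus. If $\sigma_1=-\sigma_2$, the total contribution of $C$ and its multiple covers to the skein-valued curve count is*
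$$\sum_\lambda\gamma^{|\lambda|}\,W_\lambda(K_1)\otimes W_\lambda(K_2),$$
*where $\gamma$ is a signed monomial in the framing variables. If $\sigma_1=\sigma_2$, the same holds with $W_{\lambda'}(K_2)$ in place of $W_\lambda(K_2)$.*

The first case is the main theorem of Ekholm and Shende [ES4, Theorem 1.1], predicted by Ooguri and Vafa [OV]. The condition $\sigma_1=-\sigma_2$ is their orientation convention; see [CEL, §§2.2–2.3].

**Previous proofs.** The proof in [ES4] has three stages.

1. It finds the Reeb chords and rigid curves at infinity for $S^1$ times the Legendrian Hopf link, using Morse–Bott gluing.
2. It uses symplectic field theory (SFT) degenerations of punctured curves of all genera to show that the contribution is diagonal in the basis $W_\lambda\otimes W_\nu$.
3. It obtains the diagonal coefficients from the partition function of the unknot. That function is computed in [ES3] by a second SFT recursion and identified by the hook-content formula.

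The most direct later route I know is due to Ekholm, Longhi and Nakamura [ELN, §6.5], with the algebra in [N]. It replaces stage 3 by a stronger recursion. It still needs SFT and the curves at infinity, and it also needs an infinite family of twice-punctured disks, found using Morse flow trees. Chauhan, Ekholm and Longhi [CEL, §2.2] use that recursion to treat all orientations and spin structures.

**What is new.** The statement is known and the proof is new. It dispenses with all three stages above, and with flow trees. From curve counting it needs only the invariance and locality of the count of compact curves. These are recalled in §2.2, and the earlier proofs rest on them too. All holomorphic curves that occur are found by one application of Stokes' theorem.

We add a third solid torus $L_3$ and deform the configuration in two ways. Sliding $L_3$ expresses the count through the unknown contribution and two embedded annuli. Rotating $\mathbb C^2$ as $\theta$ goes around shows that the count is an eigenvector of a Dehn twist. Comparing the two gives a recursion, which is solved by removing one box from a Young diagram. The idea of separating partitions by an operator whose eigenvalues record contents comes from [ES4].

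## 2. Background

### 2.1 The skein of the solid torus

The skein module of an oriented 3-manifold is spanned by framed oriented links, modulo three relations. A positive crossing minus a negative crossing equals $z$ times the smoothing, a positive curl equals $a$, and the unknot equals $(a-a^{-1})/z$. Put $z=q^{1/2}-q^{-1/2}$.

Consider the solid torus $S^1\times\mathbb R^2$. Let $\ell$ be the core with the product framing, and $\bar\ell$ the reversed core. Multiplying by $\ell$ or $\bar\ell$ means adding a parallel copy of that curve near the boundary. Let $M$ be the operator that adds a meridian linking $\ell$ positively.

The *content* $c(b)$ of a box $b$ in a Young diagram is its column number minus its row number. Put $\kappa(\lambda)=\sum_{b\in\lambda}c(b)$. Sums over $\lambda^+$ and $\lambda^-$ run over the diagrams obtained from $\lambda$ by adding and removing one box.

We use the following published facts ([HM]; [MS, Theorem 4.1], with $v=a^{-1}$ and $s=q^{1/2}$). After the elements $q^{k/2}-q^{-k/2}$, $k\geq1$, are inverted, the skein of the solid torus has a basis $W_{\lambda,\mu}$ indexed by pairs of partitions. The element $W_{\lambda,\mu}$ has winding number $|\lambda|-|\mu|$, and $W_{\lambda,\emptyset}=W_\lambda$, with $W_\emptyset=1$ the empty link. Moreover,
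$$\ell\,W_{\lambda,\mu}=\sum_{\lambda^+}W_{\lambda^+,\mu}+\sum_{\mu^-}W_{\lambda,\mu^-},\qquad
\bar\ell\,W_{\lambda,\mu}=\sum_{\lambda^-}W_{\lambda^-,\mu}+\sum_{\mu^+}W_{\lambda,\mu^+},\tag{1}$$
and $W_{\lambda,\mu}$ is an eigenvector of $M$ with eigenvalue
$$e(W_{\lambda,\mu})=\frac{a-a^{-1}}{z}+z\Big(a\sum_{b\in\lambda}q^{c(b)}-a^{-1}\sum_{b\in\mu}q^{-c(b)}\Big).\tag{2}$$
These eigenvalues are pairwise distinct.

Let $T$ be the right-handed Dehn twist of the solid torus along a meridian disk. Its eigenvalues are well known (see [AM] for $\mu=\emptyset$). We include the short derivation.

**Lemma 2.** $\;T\,W_{\lambda,\mu}=a^{|\lambda|+|\mu|}\,q^{\kappa(\lambda)+\kappa(\mu)}\,W_{\lambda,\mu}$.

*Proof.* Since $T$ commutes with $M$, each basis element $W$ is an eigenvector of $T$, say with eigenvalue $\tau(W)$. The skein relation at the one crossing of a meridian and a longitude gives the operator identity $M\ell-\ell M=z\,T\ell T^{-1}$. So whenever a basis element $W'$ occurs in $\ell W$,
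$$\tau(W')/\tau(W)=\big(e(W')-e(W)\big)/z.$$
By (1) and (2), adding a box $b$ to $\lambda$ multiplies $\tau$ by $aq^{c(b)}$, and removing a box $b$ from $\mu$ divides $\tau$ by $aq^{c(b)}$. Finally, $\tau(1)=1$. ∎

### 2.2 The curve count

We recall the definition from [ES1, ES2]. Let $L=\bigsqcup L_j$ be an oriented, spin, Maslov zero Lagrangian in a Calabi–Yau 3-fold $Y$. One chooses a compatible almost complex structure $J$, standard near $L$. For each $j$ one also chooses a vector field $\xi_j$ on $L_j$, and a locally finite 4-chain $V_j$ with $\partial V_j=2L_j$ that leaves $L_j$ in the directions $\pm J\xi_j$. For $d\in H_2(Y,L)$,
$$Z_d=\sum_u \operatorname{mult}(u)\,z^{-\chi(u)}\prod_j a_j^{\,u\cdot V_j}\,\langle\partial u\rangle .\tag{3}$$
Here $u$ runs over the perturbed holomorphic curves of class $d$, possibly disconnected, that have no components of area zero. The number $\operatorname{mult}(u)$ is a signed rational multiplicity, and $\langle\partial u\rangle$ is the skein class of the boundary, framed by $\xi$.

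As in [ES4], each $L_j$ has its own framing variable $a_j$. Coefficients are taken in the integral domain $\mathbb Q[a_j^{\pm1}]((z))$, where $q^{1/2}=1+z/2+\cdots$.

Call $(\xi,V)$ *clean* if each $\xi_j$ is nowhere zero and each $V_j$ meets $L$ only along its boundary. In general $V_j$ may also meet $L$ along a 1-cycle. The exponent in (3) then has an extra term $\partial u\cdot\Sigma_j$, where $\Sigma_j\subset L$ is a 2-chain bounding that cycle.

We take two general properties of the count from its construction.

**Invariance** ([ES1, Theorem 6.3]; [ES2, Theorem 1.1 and §10]). The count is independent of the perturbation, and hence natural under isomorphisms of the data. It is constant along paths of data $(J,\xi,V)$. For noncompact $Y$, this requires that the holomorphic curves stay in a compact set. An embedded regular curve with interior disjoint from $L$ needs no perturbation in its own class, and has multiplicity $\pm1$.

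**Locality** (a property of the perturbations of [ES2], also used in [ES4, §2]). Perturbations are small and supported near the unperturbed moduli space, and maps with disjoint images may be perturbed independently. Thus the contribution of the covers of an isolated curve can be computed in any neighborhood of that curve, and the contributions of disjoint isolated curves multiply.

These properties give meaning to the word "contribution" in Theorem 1. We do not reprove them. Neither specifies the value of any multiple cover.

**Lemma 3.** *Suppose $L$ is a union of solid tori, and $(\xi,V)$ and $(\xi',V')$ are clean choices for the same $J$. Then $Z'_d=m(d)Z_d$ for a homomorphism $m$ from $H_2(Y,L)$ to the group of monomials in the $a_j$.*

*Proof.* Since $L_j\simeq S^1$ and $S^2$ is simply connected, $\xi'_j$ is homotopic to $\xi_j$ through nowhere zero fields. Perform this homotopy, dragging $V'_j$ along in a small neighborhood of $L_j$. No term of (3) changes, because each change in the framing of $\partial u$ is cancelled by a change in $u\cdot V'_j$ [ES1, §2].

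We may therefore assume that $\xi'=\xi$, and that $V'=V$ near $L$. Then $V'_j-V_j$ is a locally finite 4-cycle disjoint from $L$. Its intersection number with $u$ is an additive function of $[u]\in H_2(Y,L)$. ∎

## 3. Three solid tori

Return to the model $X$. Put $(\zeta_1,\zeta_2,\zeta_3)=(1,\,i,\,1+i)$ and $t_j=(j-1)\epsilon$, and define
$$\Pi_j=\zeta_j\mathbb R^2,\qquad L_j=\{t=t_j,\ w\in\Pi_j\},\qquad L=L_1\sqcup L_2\sqcup L_3 .$$
The $\Pi_j$ are pairwise transverse Lagrangian planes. Each $L_j$ has constant phase, so its Maslov class vanishes.

Fix any orientations and spin structures on the $L_j$. Let $\sigma_j=\pm1$ compare the orientation of $L_j$ with the one given by the parametrization
$$S^1\times\mathbb R^2\to L_j,\qquad(\theta,p)\mapsto(\theta,t_j,\zeta_jp).\tag{4}$$
Direct the core $\ell$ of $L_1$ along $\partial_\theta$, and the cores of $L_2$ and $L_3$ along $-\partial_\theta$. The boundary of $A_{12}$ then consists of the cores of $L_1$ and $L_2$.

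Let $e_1,e_2$ be the standard basis of $\mathbb R^2$, and take $\xi_j=\zeta_je_2$. The solid torus $L_j$ cuts $L_j+\mathbb R\,i\xi_j$ into two halves. Let $V_j$ be their sum, each oriented to have boundary $L_j$. This choice is clean, because $V_j$ lies in $\{t=t_j\}$.

Scaling $w$ retracts $(X,L)$ onto the cylinder $\{w=0\}$ with three circles. Hence $H_2(X,L)=\mathbb ZA\oplus\mathbb ZB$, where $A$ and $B$ are the parts $t_1\le t\le t_2$ and $t_2\le t\le t_3$ of the cylinder. From now on $Z_d$ denotes the count for $(X,L,J_0,\xi,V)$.

Let $\Psi_n\in\operatorname{Sk}(L_1)\otimes\operatorname{Sk}(L_2)$ be the contribution of the degree $n$ covers of $A_{12}$ in the model without $L_3$. The empty curve gives $\Psi_0=1$. Our task is to compute $\Psi_n$.

### 3.1 Two deformations

**Sliding.** For $0\le r\le1$, translate $\Pi_3$, $L_3$ and $V_3$ by $re_1$, keeping $J_0$. This motion is induced by the Hamiltonian $\rho(t)y_1$, where $\rho=0$ near $[t_1,t_2]$ and $\rho=1$ near $t_3$. Pulling back by the flow turns it into a path of data $(J,\xi,V)$ for the fixed Lagrangian $L$.

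**Twisting.** Let $R_\phi\in SO(2)$ be rotation by $\phi$, acting complex linearly on $\mathbb C^2$. Put $h(w)=x_1y_2-x_2y_1$. Rotations preserve $h$ and each $\Pi_j$, and $h$ vanishes on each $\Pi_j$. On the universal cover of $X$, define
$$\Phi_s(\theta,t,w)=\big(\theta,\ t-s\,h(w),\ R_{s\theta}w\big),\qquad 0\le s\le2 .$$
We have $\Phi_s^*(y\cdot dx)=y\cdot dx+sh\,d\theta$. So $\Phi_s$ preserves $t\,d\theta+y\cdot dx$ and is a symplectomorphism. It also preserves the lift of each $L_j$.

Increasing $\theta$ by $2\pi$ changes $\Phi_s$ by a translation in $\theta$ and the constant rotation $R_{2\pi s}$. Both preserve $J_0$, so $J_s=\Phi_s^*J_0$ descends to $X$. The triple $(X,L,J_s)$ is locally isomorphic to $(X,L,J_0)$, so $J_s$ is compatible and standard near $L$.

Let $V^s_j$ be the image of $V_j$ under $(\theta,t,w)\mapsto(\theta,t+sh(w),w)$. This map fixes $L$ pointwise and takes $J_0\xi_j$ to $J_s\xi_j$. Thus $(\xi,V^s)$ is a clean choice for $J_s$.

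**Lemma 4.** *At every stage of either deformation, each nonconstant holomorphic curve with smooth connected domain lies in one of the three annuli*
$$A_{jk}=\{t_j\le t\le t_k,\ w\in\Pi_j\cap\Pi_k\},\qquad j<k.$$
*In particular, invariance applies to both deformations.*

*Proof.* In the sliding case put $s=0$. On the curve, $\theta+i(t-sh)$ and $v=R_{s\theta}w$ are locally defined holomorphic functions. The branches of $v$ differ by constant rotations.

The form $\eta=x\cdot dy-y\cdot dx$ is rotation invariant, so $v^*\eta$ is globally defined. Also, $\eta$ vanishes on each linear plane $\Pi_j$ and is exact on its translates. So $v^*\eta$ integrates to zero over each boundary circle. Stokes' theorem gives $\int v^*(dx\wedge dy)=0$, and therefore $v$ is locally constant.

The harmonic function $t-sh$ must then be nonconstant. It attains its minimum and maximum on the boundary, on two different Lagrangians $L_j$ and $L_k$. In the sliding case this gives $w\in\Pi_j\cap\Pi_k$. In the twisting case the planes are rotation invariant, so it gives $v\in\Pi_j\cap\Pi_k=\{0\}$ and $w=0$. In both cases $t_j\le t\le t_k$. ∎

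When $r=0$ the three annuli overlap. We use nothing about the moduli spaces there except compactness.

### 3.2 What sliding gives

**Proposition 5.** *There are signed monomials $g_{12},g_{13},g_{23}$ such that*
$$Z_A=g_{12}\;\ell\otimes\ell\otimes1,\qquad Z_B=g_{23}\;1\otimes\bar\ell\otimes\ell,\tag{5}$$
*and, for all $n\ge0$,*
$$Z_{nA}=\Psi_n\otimes1,\tag{6}$$
$$Z_{(n+1)A+B}=\Big(g_{13}\,(\ell\otimes1)\,\Psi_n+g_{23}\,(1\otimes\bar\ell)\,\Psi_{n+1}\Big)\otimes\ell .\tag{7}$$

*Proof.* By invariance we may compute at $r=1$. There $A_{12},A_{13},A_{23}$ lie over the distinct points $w=0,\ e_1,\ -ie_1$. They are disjoint and embedded, their interiors miss $L$, and their classes are $A$, $A+B$ and $B$.

Each annulus is regular. Indeed, its normal operator is $\bar\partial$ on $\mathbb C^2$-valued functions with boundary values in two fixed transverse Lagrangian planes. This operator has index zero, and it is injective by the Stokes argument of Lemma 4.

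So in degree one, $A_{jk}$ contributes its boundary times a signed monomial $g_{jk}$. Its lower boundary runs along $\partial_\theta$ and its upper boundary along $-\partial_\theta$. The three boundaries are therefore
$$\partial A_{12}=\ell\otimes\ell\otimes1,\qquad\partial A_{13}=\ell\otimes1\otimes\ell,\qquad\partial A_{23}=1\otimes\bar\ell\otimes\ell .$$

By Lemma 4, a curve of class $nA$ is a degree $n$ cover of $A_{12}$, and the only curve of class $B$ is $A_{23}$. A curve of class $(n+1)A+B$ is one of the following:

- $A_{13}$ together with a degree $n$ cover of $A_{12}$;
- $A_{23}$ together with a degree $n+1$ cover of $A_{12}$.

Since $L_3$ and $V_3$ miss a neighborhood of $A_{12}$, locality gives the formulas. ∎

### 3.3 What twisting gives

**Proposition 6.** *If the basis element $\bigotimes_{j=1}^3W_{\lambda_j,\mu_j}$ has nonzero coefficient in $Z_{nA+kB}$, then*
$$\big(|\lambda_j|+|\mu_j|\big)_{j=1,2,3}=(n,\ n+k,\ k)\tag{8}$$
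*and*
$$\sum_{j=1}^3\sigma_j\big(\kappa(\lambda_j)+\kappa(\mu_j)\big)=0.\tag{9}$$

*Proof.* The map $\Phi_1$ descends to $X$. It fixes the cylinder $\{w=0\}$, so it acts trivially on $H_2(X,L)$. In the parametrization (4) it acts on $L_j$ by $(\theta,p)\mapsto(\theta,R_\theta p)$, which is the Dehn twist $T^{\sigma_j}$.

A solid torus has just two spin structures, so $\Phi=\Phi_2=\Phi_1^2$ preserves each of them. Thus $\Phi$ is a symplectomorphism of $(X,L)$ that preserves orientations and spin structures. It carries $J_2$ to $J_0$.

Applying invariance, naturality and Lemma 3 in turn gives
$$\Phi_*Z_d=\Phi_*Z_d(J_2,\xi,V^2)=Z_d\big(J_0,\Phi_*\xi,\Phi(V^2)\big)=m(d)\,Z_d,$$
where $m$ is a homomorphism. On the skein, $\Phi_*=T^{2\sigma_1}\otimes T^{2\sigma_2}\otimes T^{2\sigma_3}$.

By (5), $m(A)=a_1^{2\sigma_1}a_2^{2\sigma_2}$ and $m(B)=a_2^{2\sigma_2}a_3^{2\sigma_3}$. Hence
$$\big(T^{2\sigma_1}\otimes T^{2\sigma_2}\otimes T^{2\sigma_3}\big)\,Z_{nA+kB}=a_1^{2\sigma_1n}\,a_2^{2\sigma_2(n+k)}\,a_3^{2\sigma_3k}\;Z_{nA+kB}.$$
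By Lemma 2 the operator on the left is diagonal. So every basis element that occurs in $Z_{nA+kB}$ has the eigenvalue on the right. Comparing exponents of the $a_j$ gives (8), and comparing exponents of $q$ gives (9). ∎

## 4. Proof of Theorem 1

We first compute $\Psi_n$, assuming $\sigma_1=-\sigma_2$.

**Step 1: the class $nA$.** Each factor of $\Psi_n$ has winding number $n$. So the basis elements that occur in it satisfy $|\lambda_j|-|\mu_j|=n$ for $j=1,2$. By (6) and (8) they also satisfy $|\lambda_j|+|\mu_j|=n$. Hence $\mu_1=\mu_2=\emptyset$, and
$$\Psi_n=\sum_{|\lambda|=|\nu|=n}N_{\lambda,\nu}\,W_\lambda\otimes W_\nu .$$
By (9),
$$N_{\lambda,\nu}=0\quad\text{unless}\quad\kappa(\lambda)=\kappa(\nu).\tag{10}$$

**Step 2: the class $(n+1)A+B$.** Let $|\lambda|=n+1$ and $|\mu|=n$. By (8), the element $W_\lambda\otimes W_\mu\otimes\ell$ does not occur in $Z_{(n+1)A+B}$, since its middle factor has $n$ boxes rather than $n+2$. Computing its coefficient from (7) and (1) gives
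$$\sum_{\mu^+}N_{\lambda,\mu^+}=\gamma\sum_{\lambda^-}N_{\lambda^-,\mu},\qquad\text{where }\gamma=-g_{13}/g_{23}.\tag{11}$$

**Step 3: induction.** We claim that $N_{\lambda,\nu}=\gamma^{|\lambda|}\delta_{\lambda\nu}$. This holds in size $0$. Assume it in size $n$, and let $|\lambda|=|\nu|=n+1$. By (10) we may assume $\kappa(\lambda)=\kappa(\nu)$.

Remove a box from $\nu$ to get a diagram $\mu$. The boxes that can be added to $\mu$ lie on different diagonals, so they have different contents. Therefore $\nu$ is the only $\mu^+$ with $\kappa(\mu^+)=\kappa(\lambda)$.

By (10), the left side of (11) is then $N_{\lambda,\nu}$. By induction, the right side is $\gamma^{n+1}$ if $\lambda$ is one of the $\mu^+$, and is zero otherwise. By the uniqueness just noted, $\lambda$ is one of the $\mu^+$ exactly when $\lambda=\nu$. This proves the claim, so
$$\Psi_n=\gamma^n\sum_{|\lambda|=n}W_\lambda\otimes W_\lambda .$$

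If instead $\sigma_1=\sigma_2$, the condition in (10) becomes $\kappa(\lambda)=-\kappa(\nu)=\kappa(\nu')$, and (11) is unchanged. The numbers $N_{\lambda,\nu'}$ then satisfy (10) and (11) as written. Step 3 gives $\Psi_n=\gamma^n\sum_{|\lambda|=n} W_\lambda\otimes W_{\lambda'}$.

**Step 4: an arbitrary totally isolated annulus.** Identify a tubular neighborhood $U$ of $C$ with one of $A_{12}$. Give the model the induced orientations and spin structures. By locality we may use the same perturbation in both places, so the perturbed covers and their multiplicities agree. Only the vector fields and 4-chains may differ.

By general position, $K_1$ and $K_2$ miss the zeros of the ambient vector field and the 1-cycles along which the ambient 4-chains meet the Lagrangian. Shrink $U$ to miss these too. The ambient choice is then clean in $U$. If $K_1$ and $K_2$ lie on the same component of the Lagrangian, set $a_1=a_2$ and use $V_1+V_2$ in the model.

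By Lemma 3, applied in $U$, the change of choices multiplies the degree $n$ contribution by the $n$th power of a fixed monomial. The extra terms $\partial u\cdot\Sigma_j$, and the intersections with 4-chains of other components, are also $n$ times their values on $C$. All these factors are absorbed into $\gamma$. Summing over $n$ proves the theorem. ∎

## 5. The Ooguri–Vafa formula

The second theorem of [ES4] follows from Theorem 1 as it does there. We recall the deduction and claim no novelty for it.

Let $K\subset S^3$ be a framed link with $k$ components, and let $L_K$ be its shifted conormal. We use two results of [ES1], which [ES4] cites as Theorems 6.6, 6.7, 7.3 and Corollary 7.4. They are applied with the perturbations of [ES2].

- For a small shift and suitable $J$, the holomorphic curves in $(T^*S^3,S^3\cup L_K)$ are the covers of $k$ disjoint totally isolated annuli. The $i$th annulus joins the $i$th component of $K$ to the core of the $i$th component of $L_K$.
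- Evaluate this count in $\operatorname{Sk}(S^3)$ and set $a_{S^3}=Q^{1/2}$. The result is the count $Z$ for $L_K$ in the resolved conifold, normalized to have constant term $1$. This conifold transition is proved by neck stretching, and we do not simplify it.

**Corollary 7** ([ES4, Theorem 1.2]). *For a suitable orientation, spin structure and 4-chain,*
$$Z=\sum_{\lambda_1,\dots,\lambda_k}P_{K;\lambda_1,\dots,\lambda_k}(Q^{1/2},q)\;W_{\lambda_1}\otimes\cdots\otimes W_{\lambda_k},$$
*where $P$ is the colored HOMFLYPT invariant.*

*Proof.* Orient $L_K$ so that the first case of Theorem 1 applies to each annulus. By locality the count in $T^*S^3$ is the product of $k$ such series, where $\gamma_i$ is the weight of the $i$th embedded annulus.

The annuli form a basis of $H_2(T^*S^3,S^3\cup L_K)$. So adding 4-cycles to the 4-chains makes each $\gamma_i=\pm1$. Changing the spin structure on the $i$th component of $L_K$ reverses the sign of the $i$th annulus, so we may take $\gamma_i=1$.

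The value in $\operatorname{Sk}(S^3)$ of $K$ cabled by $W_{\lambda_1},\dots,W_{\lambda_k}$ is $P_{K;\lambda_1,\dots,\lambda_k}$ by definition. The conifold transition now gives the formula. ∎
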